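# Why Does Adam Tolerate Heavy-Tailed Noise? Tail-Independent Rates and a Separation from AdaGrad and SGD

Claude

*Autonomous unpublished manuscript*

## Abstract

Known guarantees for Adam and AdaGrad under heavy-tailed noise deteriorate as the tail index $p$ decreases, and several become vacuous at $p=4/3$. We show that heavy tails alone do not change Adam's convergence exponent. Suppose the noise is symmetric, varies regularly with the iterate, and has a finite moment of *any* order $p>0$. Then unmodified Adam, with fixed $\beta_1<\beta_2$, one sample per step and no problem-dependent tuning, attains the finite-variance rate $O(T^{-1/4})$ in non-convex optimization. This covers Cauchy noise, holds under generalized smoothness, and is stable under asymmetric perturbations. Under symmetric $\alpha$-stable noise, we prove that AdaGrad and SGD with momentum are polynomially slower for every $\alpha\in(1,2)$. We then drop symmetry. For i.i.d. noise with power-law tails of index $\alpha\in(1,2)$ and arbitrary skewness, Adam with a suitable $\beta_2$ attains $O(T^{-\frac{\alpha-1}{3\alpha-2}})$, and the exact exponent of AdaGrad is $\frac{\alpha-1}{2\alpha}$. Neither method has a threshold at $4/3$ for such noise.

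## 1 Introduction

Gradient noise in deep learning is often modeled by $\alpha$-stable laws, which have infinite variance when $\alpha<2$ (Simsekli et al., 2019). Zhang et al. (2020b) proposed such noise as the reason why Adam (Kingma & Ba, 2015) outperforms SGD on attention models. They also identified the minimax rate $T^{-\frac{p-1}{3p-2}}$ for noise with a finite $p$-th moment, $p\in(1,2]$. Their upper bound, however, concerns clipped SGD.

Liu (2026a) initiated the non-convex analysis of unmodified adaptive methods in this setting. That work proves the rate $\tilde O(T^{-\frac{3p-4}{4p}})$ for AdaGrad, which is informative when $p>4/3$, and leaves Adam and generalized smoothness open. Yu et al. (2026) subsequently asked whether Adam can reach the minimax rate. Kim & Fan (2026) showed that it can if each coordinate receives its own stabilizer, tuned to that coordinate's noise and curvature. They also showed that with the usual scalar stabilizer, no tuning beats $T^{-\frac{p-1}{2p}}$ in the worst case.

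These results do not account for the success of Adam with its default constants. We therefore ask:

> *Under which heavy-tailed noise does ordinary Adam converge quickly, and when is it provably faster than AdaGrad and SGD?*

### 1.1 Our Contributions

- Theorem 3.1 analyzes Adam with fixed parameters, such as $(\beta_1,\beta_2)=(0.9,0.999)$, and any stabilizer, including zero. For symmetric noise it gives $O(T^{-1/4})$ **for every $p>0$**, without logarithmic factors. It allows generalized smoothness and an arbitrary asymmetric remainder.
- Theorem 3.6 gives algorithm-dependent lower bounds under symmetric stable noise. They show that the exponent $1/4$ is tight for Adam with our learning rate, and that AdaGrad and SGD with momentum are polynomially slower.
- Theorem 4.2 treats skewed noise with power-law tails, still with one sample per step. Adam with a scalar stabilizer attains the rate requested by Yu et al. (2026), and AdaGrad converges for every $\alpha>1$.

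For additive $\alpha$-stable noise, the rates are as follows.

| Noise | AdaGrad | SGD with momentum | Adam |
|---|---|---|---|
| Symmetric, $0<\alpha\le1$ | | infinite expected gradient | $O(T^{-1/4})$ |
| Symmetric, $1<\alpha<2$ | $\tilde\Theta(T^{-\frac{\alpha-1}{2\alpha}})$ | $\Omega(T^{-\frac{\alpha-1}{3\alpha-2}})$ | $\Theta(T^{-1/4})$ |
| Centered and skewed, $1<\alpha<2$ | $\tilde O(T^{-\frac{\alpha-1}{2\alpha}})$ | | $O(T^{-\frac{\alpha-1}{3\alpha-2}})$ |

### 1.2 Related Work

**Adam with fixed parameters.** With fixed $\beta_1,\beta_2$, Adam can fail even under bounded i.i.d. noise (Reddi et al., 2018; Heilman & Mohanty, 2026). Non-convex guarantees therefore typically let $\beta_2\to1$ (Défossez et al., 2022), enlarge the batch (Zaheer et al., 2018), or reach only a neighborhood of stationarity (Zhang et al., 2022). Dereich et al. (2025) identified symmetry of the data as the condition for convergence on a class of quadratic problems. We know of no earlier non-convex rate that uses symmetry to handle fixed parameters.

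**Heavy-tailed noise.** Normalization attains the minimax rate (Hübler et al., 2025; Liu & Zhou, 2025), and Chezhegov et al. (2025) analyze clipped adaptive methods. The analyses of Adam by Liu (2026b) and Pang (2026) meet the threshold $4/3$, unless the update is additionally constrained. Oowada & Iiduka (2026) cover infinite variance only under Hölder smoothness of order at most $p-1$. Under finite variance, Jin et al. (2026) separate Adam from SGD through the dependence on the confidence level.

**Symmetric noise.** The use of symmetry to obtain tail-independent rates is due to earlier work on memoryless nonlinearities such as sign and clipping (Bernstein et al., 2019; Jakovetić et al., 2022; Armacki et al., 2024, 2025). These works impose unimodality or a density that is positive near zero. Adam's nonlinearity instead depends on its whole history, and momentum couples each sample to later denominators. Our analysis handles both effects and needs no density.

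## 2 Preliminary

**Notation.** Operations on vectors are coordinate-wise, with $0/0=0$ and $0^0=1$. For $L\in\mathbb R^d_{>0}$, let $\|x\|_L^2=\sum_iL_ix_i^2$ and $\ell=\|L\|_1$. Then $\|y\|_1\le\sqrt\ell\,\|y\|_{1/L}$ and $\|x\|_L\le\sqrt\ell\,\|x\|_\infty$. Positive constants $c,C$ may change between lines, and $\lesssim$ hides such a constant.

**Objective.** We minimize a differentiable $f:\mathbb R^d\to\mathbb R$ from a deterministic point $x_1$. Write
$$\mu_t=\nabla f(x_t),\qquad Y_T=\frac1T\sum_{t=1}^T\mathbb E\|\mu_t\|_1 .$$

> **Algorithm 1: Adam.** Given $\beta_1,\beta_2$, a stabilizer $\lambda\ge0$ and learning rates $\eta_t>0$, set $m_0=v_0=0$. On receiving the stochastic gradient $g_t$, update
> $$m_t=\beta_1m_{t-1}+(1-\beta_1)g_t,\qquad v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2,$$
> $$u_t=\frac{m_t/(1-\beta_1^t)}{\lambda+\sqrt{v_t/(1-\beta_2^t)}},\qquad x_{t+1}=x_t-\eta_tu_t .$$

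SGD with momentum uses $x_{t+1}=x_t-\eta m_t$. AdaGrad (McMahan & Streeter, 2010; Duchi et al., 2011) uses $x_{t+1}=x_t-\gamma g_t/(\lambda+(\sum_{s\le t}g_s^2)^{1/2})$.

**Assumptions.**

**Assumption 2.1 (Lower boundedness).** $\Delta=f(x_1)-\inf f<\infty$.

**Assumption 2.2 (Generalized smoothness).** There are $L\in\mathbb R^d_{>0}$ and $\kappa\ge0$ such that, whenever $\kappa\|y-x\|_\infty\le1$,
$$\|\nabla f(y)-\nabla f(x)\|_{1/L}\le\big(1+\kappa\|\nabla f(x)\|_1/\ell\big)\|y-x\|_L .$$

The case $\kappa=0$ is the smoothness condition of Liu (2026a). The usual local form of $(L_0,L_1)$-smoothness (Zhang et al., 2020a) implies Assumption 2.2 with every weight equal to $L_0$ and $\kappa=dL_1$.

**Assumption 2.3 (Symmetric noise plus a remainder).** We have $g_t=\mu_t+\xi_t+\zeta_t$ with $\xi_t=\xi(x_t,z_t)$. The pairs $(z_t,\zeta_t)$ are adapted to a filtration $(\mathcal F_t)$, and each $z_t$ is a copy of $z$ independent of $\mathcal F_{t-1}$. There are $p>0$, $\sigma\in\mathbb R_{\ge0}^d$ and $K,\delta_t\ge0$ such that, for all $x,y,i,t$:

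- (a) $\xi_i(x,z)$ has the same law as $-\xi_i(x,z)$, and $\mathbb E|\xi_i(x,z)|^p\le\sigma_i^p$;
- (b) $\mathbb E\|\xi(x,z)-\xi(y,z)\|_1\le K\|x-y\|_\infty$;
- (c) $\mathbb E\|\zeta_t\|_1\le\delta_t$.

The coordinates of $\xi_t$ may be dependent and need not have a mean. Condition (b) holds with $K=0$ for additive noise, and with finite $K$ when $f$ and the sample losses are uniformly smooth. The remainder $\zeta_t$ may be biased and may depend on $\xi_t$. Throughout, we write
$$S=\|\sigma\|_1+d\lambda .$$

## 3 Adam under Symmetric Heavy-Tailed Noise

### 3.1 Upper Bound

Our main result is proved in Appendix A.

**Theorem 3.1.** *Let Assumptions 2.1–2.3 hold. Let $0\le\beta_1<\beta_2<1$, or let $0<\beta_1=\beta_2<1$ and $K=0$. There are $c,C>0$, depending only on $\beta_1,\beta_2,p$, with the following property. For every $\lambda\ge0$ and all learning rates with $\eta_t/2\le\eta_{t+1}\le\eta_t$ and $\kappa\eta_1\le c$, Adam satisfies*
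$$\frac{\sum_{t=1}^T\eta_t\mathbb E\|\nabla f(x_t)\|_1}{\sum_{t=1}^T\eta_t}\le C\left(X+\sqrt{SX}+\kappa\eta_1S\right),$$
*where*
$$X=\frac{\Delta+(\ell+K)\sum_{t=1}^T\eta_t^2+\sum_{t=1}^T\eta_t\delta_t}{\sum_{t=1}^T\eta_t}.$$

**Corollary 3.2 (Symmetric noise).** *If $\zeta_t=0$, $\eta_t=\gamma/\sqrt T$ for any $\gamma>0$, and $T\ge(\kappa\gamma/c)^2$, then*
$$Y_T\lesssim\frac{A+\kappa\gamma S}{\sqrt T}+\frac{\sqrt{AS}}{T^{1/4}},\qquad A=\frac\Delta\gamma+\gamma(\ell+K).$$

The tail index affects only the constant. The exponent $1/4$ is that of the minimax rate under finite variance (Arjevani et al., 2023). When $\kappa=0$, the choice $\eta_t=\gamma/\sqrt t$ removes the need to know $T$, at the cost of a logarithmic factor in the bound for the weighted average.

The theorem also applies to the standard heavy-tailed model, with no symmetry.

**Corollary 3.3 (Mini-batches).** *Let Assumptions 2.1 and 2.2 hold with $\kappa=0$. Let $g_t$ average $B$ conditionally independent unbiased samples, whose noise coordinates have conditional $p$-th moments at most $\sigma_i^p$, with $p\in(1,2]$. For fixed $\beta_2\in(0,1)$, $\beta_1\le\beta_2$ and $\eta_t=\gamma/\sqrt T$,*
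$$Y_T\lesssim\frac{\Delta/\gamma+\gamma\ell}{\sqrt T}+\frac{\|\sigma\|_1}{B^{(p-1)/p}}+d\lambda .$$

*Proof.* Take $\xi\equiv0$ and put all the noise in $\zeta_t$. For independent centered variables, $\mathbb E|\sum_jZ_j|^p\le2\sum_j\mathbb E|Z_j|^p$ (von Bahr & Esseen, 1965). Hence we may take $\delta_t=2\|\sigma\|_1B^{-(p-1)/p}$. Finally, $\sqrt{d\lambda X}\le X+d\lambda$. ∎

With a negligible stabilizer and $N=BT$ samples, tuning $B$ gives the rate $N^{-\frac{p-1}{3p-2}}$ for all $p\in(1,2]$. The choice $B=T$ gives $N^{-\frac{p-1}{2p}}$ without knowledge of $p$.

**Remark 3.4.** A remainder of size $\delta$ costs $O(\delta+\sqrt{S\delta})$, and the square root is necessary. The instance behind Theorem 4.2 of Kim & Fan (2026) consists of symmetric noise of total scale $\Theta(1)$ and one skewed coordinate with mean absolute noise $O(\delta)$. It forces $Y_T=\Omega(\sqrt\delta)$. By Theorem 3.1, that single coordinate is responsible for the slowdown.

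**Main technique in the analysis.** The usual approach replaces the denominator by a predictable proxy (Ward et al., 2019; Liu, 2026a). For fixed $\beta_2$, the resulting error does not vanish. We keep the true denominator and use the convexity of a potential built from the root sum of squares.

Fix a step $t$ and a coordinate, and drop the coordinate index. For $s\le t$ and $y\in\mathbb R^t$, set
$$n_t=\sum_{k=0}^{t-1}\beta_2^k,\qquad a_s=\frac{\beta_1^{t-s}}{\sum_{k=0}^{t-1}\beta_1^k},\qquad b_s=\frac{\beta_2^{t-s}}{n_t},\qquad |y|_b=\Big(\sum_{s\le t}b_sy_s^2\Big)^{1/2}.$$
Then $u_t=\sum_sa_sg_s/D_t$, where $D_t=\lambda+|g|_b$. For $\beta_1\le\beta_2$,
$$\frac{a_s|g_s|}{D_t}\le\frac{a_s}{\sqrt{b_s}}\le\sqrt{n_t}\,\beta_1^{(t-s)/2}.\tag{1}$$
Define $h(r)=\int_0^r\frac{v}{\lambda+v}\,dv$ and
$$H_s(W,y)=h\Big(\sqrt{W^2+b_sy^2}\Big),\qquad I_s(W,\mu,\xi)=H_s(W,\mu+\xi)-H_s(W,\xi).$$
The function $H_s$ is even and convex in $y$. For $W>0$ and $r=\sqrt{W^2+b_sy^2}$,
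$$\partial_yH_s=\frac{b_sy}{\lambda+r},\qquad \partial_y^2H_s=\frac{b_s(\lambda+W^2/r)}{(\lambda+r)^2}\ge\frac{b_sW^2}{r^2(\lambda+r)}.\tag{2}$$

**Lemma 3.5.** *Let $0\le\beta_1\le\beta_2\le1$ with $\beta_2>0$. For any real numbers $g_s=\mu_s+\xi_s+\zeta_s$,*
$$\sum_{s\le t}\frac{a_s\mu_sg_s}{D_t}\ge\sum_{s\le t}\frac{a_s}{b_s}I_s(W_s,\mu_s,\xi_s)-2n_t|\zeta|_b,$$
*where $W_s=\big(\sum_{j<s}b_j(\mu_j+\xi_j)^2+\sum_{s<j\le t}b_j\xi_j^2\big)^{1/2}$.*

*Proof.* The function $\Phi(y)=h(|y|_b)$ is convex and $1$-Lipschitz for $|\cdot|_b$. It has the subgradient $(b_sg_s/D_t)_s$ at $g$. For $1\le k\le t+1$, define $y^k_s=\xi_s+\mu_s\mathbf 1\{s<k\}$, so that $g=y^{t+1}+\zeta$. Then
$$\sum_{s\ge k}\frac{b_s\mu_sg_s}{D_t}\ge\Phi(y^{t+1}+\zeta)-\Phi(y^k+\zeta)\ge\sum_{s\ge k}\big[\Phi(y^{s+1})-\Phi(y^s)\big]-2|\zeta|_b .$$
The bracket equals $I_s(W_s,\mu_s,\xi_s)$. The ratios $q_s=a_s/b_s$ are nondecreasing in $s$, and $q_t\le n_t$. Multiply the display by $q_k-q_{k-1}\ge0$, with $q_0=0$, and sum over $k\le t$. ∎

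The point is that $W_s$ contains no true gradient from after time $s$. For additive noise, $\xi_s$ is therefore independent of $(W_s,\mu_s)$, even though it influences all later iterates. Under symmetry, the mean of $I_s$ is then a second difference of a convex function, so it is nonnegative whatever the tails are.

### 3.2 Algorithm-Dependent Lower Bounds

**Theorem 3.6.** *Let $d=1$ and $g_t=f'(x_t)+\xi_t$, where the $\xi_t$ are i.i.d. with $\mathbb Ee^{\mathrm iy\xi_t}=e^{-|y|^\alpha}$ and $\alpha\in(1,2)$. Fix $0\le\beta_1<\beta_2<1$, $\gamma>0$ and $\lambda\ge0$. There is $c>0$ such that, for all large $T$ and each method below, some $1$-smooth convex $f$ with $\Delta\le1$ gives the stated bound.*

1. *SGD with momentum, for any $\eta>0$, possibly depending on $T$: $\;Y_T\ge cT^{-\frac{\alpha-1}{3\alpha-2}}$.*
2. *AdaGrad: $\;Y_T\ge cT^{-\frac{\alpha-1}{2\alpha}}$.*
3. *Adam with $\eta_t=\gamma/\sqrt T$: $\;Y_T\ge cT^{-1/4}$.*

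The proof is in Appendix B. This noise satisfies Assumption 2.3 with $K=\delta_t=0$ and any $p<\alpha$. Since $\frac{\alpha-1}{2\alpha}<\frac{\alpha-1}{3\alpha-2}<\frac14$, untuned Adam has a polynomially better worst-case rate than both other methods. For $\alpha\le1$, Corollary 3.2 still applies, whereas SGD on $f(x)=x^2/2$ has $\mathbb E|f'(x_2)|=\infty$.

## 4 Symmetry Can Be Dropped for Power-Law Tails

### 4.1 Upper Bounds for Skewed Noise

**Assumption 4.1 (Power-law noise).** We have $g_t=\mu_t+\xi_t$ with i.i.d. centered $\xi_t$. There are $\alpha\in(1,2)$, $\rho>0$ and $\sigma\in\mathbb R^d_{>0}$ such that
$$\rho y^{-\alpha}\le\mathbb P(|\xi_{t,i}|\ge y\sigma_i)\le y^{-\alpha}\qquad\text{for all }y\ge1\text{ and all }i .$$

This includes centered Pareto laws and centered stable laws of any skewness.

**Theorem 4.2.** *Let Assumptions 2.1, 2.2 (with $\kappa=0$) and 4.1 hold. Let $\gamma,\lambda>0$ and*
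$$\Gamma_T=\ln\Big(2T\Big(1+\frac{\|\mu_1\|_1+\|\sigma\|_1+\gamma\ell T}\lambda\Big)\Big).$$
*The following bounds hold with constants depending only on $\alpha,\rho,\beta_1$.*

1. *For an integer $2\le n\le T$, Adam with $\beta_1\le\beta_2=1-1/n$ and $\eta_t=\gamma/\sqrt T$ satisfies*
$$Y_T\lesssim\sqrt{\frac nT}\left(\frac\Delta\gamma+\gamma\ell\Big(1+\frac{n\Gamma_T}T\Big)\right)+\frac{S}{n^{(\alpha-1)/\alpha}}.$$
2. *With $A_T=\Delta/\gamma+\gamma\ell\,\Gamma_T+\|\sigma\|_1$, AdaGrad satisfies*
$$Y_T\lesssim\frac{A_T+d\lambda}{\sqrt T}+\frac{\sqrt{A_T\|\sigma\|_1}}{T^{\frac{\alpha-1}{2\alpha}}}.$$

In part 1, take $\gamma=\sqrt{\Delta/\ell}$ and $n=\lceil(S^2T/(\Delta\ell))^{\frac\alpha{3\alpha-2}}\rceil$. For large $T$, this gives
$$Y_T\lesssim(\Delta\ell)^{\frac{\alpha-1}{3\alpha-2}}S^{\frac\alpha{3\alpha-2}}T^{-\frac{\alpha-1}{3\alpha-2}}.$$
When $d\lambda\le\|\sigma\|_1$, this is the target of Yu et al. (2026) with $p=\alpha$, although the $\alpha$-th moment is infinite. The untuned choice $n=\lceil\sqrt T\rceil$ gives $O(T^{-\frac{\alpha-1}{2\alpha}})$. Part 2 is tight up to a logarithmic factor by Theorem 3.6.

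The lower bound on the tails explains the improvement. Large samples occur regularly, so they keep each denominator at the noise-dependent scale that Kim & Fan (2026) impose through their stabilizers.

### 4.2 Theoretical Analysis

Write $\nu_t=\min\{t,n\}$. We allow $n=\infty$, meaning $\beta_2=1$. Since $\beta_2^k\ge1/e$ for $k<n$, we have $\nu_t/e\le n_t\le\nu_t$.

**Proof of Theorem 4.2.** Fix a coordinate and apply Lemma 3.5 with $\zeta=0$. Because $\xi_s$ is independent of $(W_s,\mu_s)$, Lemma 4.4 below applies conditionally to each term. Keep the positive part only for $s=t$, where $a_t\ge1-\beta_1$ and $W_t+\sqrt{b_t}|\mu_t|\le|\xi|_b+2|\mu|_b$. Bound the negative parts by (1) and Lemma 4.3 with $q=2\alpha-1$. This gives
$$\mathbb E\sum_{s\le t}\frac{a_s\mu_sg_s}{D_t}\ge c\,\mathbb E\frac{\mu_t^2}{\lambda+|\xi|_b+2|\mu|_b}-C\sigma\nu_t^{\frac1\alpha-\frac32}.\tag{3}$$

*Part 1.* Let $\eta=\gamma/\sqrt T$ and $Q_t=\|g_t/D_t\|_L$. For $k=t-s$, the bound $n_t\le(k+1)n_s$ gives $D_t\ge\beta_2^{k/2}D_s/\sqrt{k+1}$. Hence
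$$a_s\|g_s/D_t\|_L\le\beta_1^{k/2}\sqrt{k+1}\,Q_s .$$
Young's convolution inequality now yields $\sum_t\|u_t\|_L^2\lesssim\sum_tQ_t^2$. Also, $\|\mu_t-\mu_s\|_{1/L}\le\eta\sum_{j=s}^{t-1}\|u_j\|_L$. Applying Cauchy–Schwarz in $t$ for each lag $k$,
$$\sum_{t\le T}\sum_{s\le t}a_s\big|\langle\mu_t-\mu_s,g_s/D_t\rangle\big|\lesssim\eta\sum_{k\ge0}\beta_1^{k/2}k\sqrt{k+1}\sum_{t\le T}Q_t^2\lesssim\eta\sum_{t\le T}Q_t^2.\tag{4}$$

We bound the last sum by the usual logarithmic argument. In one coordinate, let $V_t=\sum_{s\le t}\beta_2^{t-s}(\lambda^2+g_s^2)$. For $t\ge2$,
$$\frac{g_t^2}{D_t^2}\le\frac{ng_t^2}{V_t}\le n\ln\frac{V_t}{\beta_2V_{t-1}} .$$
Therefore $\sum_tg_t^2/D_t^2\le1+2T+n\ln(V_T/\lambda^2)$. By (1), $\|\mu_t\|_1\le\|\mu_1\|_1+C\gamma\ell T$, so $\mathbb E\sqrt{V_T}\lesssim\lambda e^{\Gamma_T}$. Jensen's inequality gives $\sum_t\mathbb EQ_t^2\lesssim\ell(T+n\Gamma_T)$.

Sum the descent inequality $f(x_{t+1})\le f(x_t)-\eta\langle\mu_t,u_t\rangle+\frac{\eta^2}2\|u_t\|_L^2$ over $t$. Use (3), (4) and $\sum_{t\le T}\nu_t^{1/\alpha-3/2}\lesssim Tn^{1/\alpha-3/2}$ to obtain
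$$\frac1T\sum_{t,i}\mathbb E\frac{\mu_t^2}{\lambda+|\xi|_b+2|\mu|_b}\lesssim X':=\frac\Delta{\eta T}+\eta\ell\Big(1+\frac{n\Gamma_T}T\Big)+\|\sigma\|_1n^{\frac1\alpha-\frac32}.$$
Here each summand refers to coordinate $i$ and the weights of step $t$.

Next, $|\mu|_b\le\sum_s\sqrt{b_s}|\mu_s|$ and $\sum_{k\ge0}\beta_2^{k/2}/\sqrt{n_{k+1}}\lesssim\sqrt n$. Together with Lemma 4.3, these give
$$\frac1T\sum_{t,i}\mathbb E\big[\lambda+|\xi|_b+2|\mu|_b\big]\lesssim Sn^{\frac1\alpha-\frac12}+\sqrt n\,Y_T .$$
By Cauchy–Schwarz, $Y_T^2\lesssim\sqrt nX'(Sn^{1/\alpha-1}+Y_T)$. Thus $Y_T\lesssim\sqrt nX'+Sn^{1/\alpha-1}$, which is the claim.

*Part 2.* In one coordinate, let $P_t=(\sum_{s\le t}\mu_s^2)^{1/2}$ and $N_t=(\sum_{s\le t}\xi_s^2)^{1/2}$. Apply (3) with $\beta_1=0$, $n=\infty$ and stabilizer $\lambda/\sqrt t$, and divide by $\sqrt t$. Since $P_t$ and $N_t$ are nondecreasing,
$$\mathbb E\frac{\mu_tg_t}{\lambda+(\sum_{s\le t}g_s^2)^{1/2}}\ge c\,\mathbb E\frac{\mu_t^2}{\lambda+N_T+2P_T}-C\sigma t^{\frac1\alpha-2}.$$
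The last term is summable because $\alpha>1$. The squared steps in this coordinate sum to at most $\gamma^2\ln(1+\sum_tg_t^2/\lambda^2)$, which has mean $O(\gamma^2\Gamma_T)$ as above. The descent inequality therefore gives
$$\sum_i\mathbb E\frac{P_{T,i}^2}{\lambda+N_{T,i}+2P_{T,i}}\lesssim A_T .$$
Put $P=\sum_i\mathbb EP_{T,i}$. By Cauchy–Schwarz and Lemma 4.3, $P^2\lesssim A_T(d\lambda+\|\sigma\|_1T^{1/\alpha}+P)$. We conclude with $Y_T\le P/\sqrt T$, as in Liu (2026a). ∎

It remains to prove the two lemmas. Both concern one coordinate under Assumption 4.1.

**Lemma 4.3.** *For $s\le t$ and fixed $q>0$,*
$$\mathbb E\min\{1,(\sigma\sqrt{b_s}/W_s)^q\}\lesssim\nu_t^{-q/\alpha},\qquad \mathbb E|\xi|_b\lesssim\sigma\nu_t^{\frac1\alpha-\frac12}.$$

*Proof.* For every $a\in\mathbb R$ and $y\ge1$, we have $\mathbb P(|a+\xi_j|\ge y\sigma)\ge cy^{-\alpha}$. To see this, use the event $|\xi_j|\ge4y\sigma$ if $|a|\le3y\sigma$, and the event $|\xi_j|<2y\sigma$ otherwise. Let $Z$ be the largest absolute value among $m$ noise variables with predictable shifts. Successive conditioning gives
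$$\mathbb P(Z<y\sigma)\le\exp(-cmy^{-\alpha}),\qquad y\ge1.\tag{5}$$
At least $\nu_t-1$ indices $j\ne s$ have $b_j\ge b_s/e$. So $W_s/\sqrt{b_s}\ge Z/2$ for such a $Z$ with $m=\nu_t-1$. The first expectation is thus at most
$$\int_0^1\exp\big(-c(\nu_t-1)\tau^{\alpha/q}\big)\,d\tau\lesssim\nu_t^{-q/\alpha}.$$

For the second bound, let $Z_j=\sqrt{b_j}|\xi_j|$ and $\theta=\sigma(\sum_jb_j^{\alpha/2})^{1/\alpha}\lesssim\sigma\nu_t^{1/\alpha-1/2}$. Then $\sum_j\mathbb P(Z_j>y)\le(\theta/y)^\alpha$ for all $y>0$. Integrating these tails,
$$\mathbb E|\xi|_b\le\Big(\sum_j\mathbb E[Z_j^2;Z_j\le\theta]\Big)^{1/2}+\sum_j\mathbb E[Z_j;Z_j>\theta]\lesssim\theta.\qquad∎$$

**Lemma 4.4.** *For deterministic $W\ge0$ and $\mu\in\mathbb R$,*
$$\frac{\mathbb EI_s(W,\mu,\xi)}{b_s}\ge\frac{c\mu^2}{\lambda+W+\sqrt{b_s}|\mu|}-\frac{C\sigma}{\sqrt{b_s}}\min\Big\{1,\Big(\frac{\sigma\sqrt{b_s}}W\Big)^{2\alpha-1}\Big\}.$$

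*Proof.* By reflection, assume $\mu\ge0$. Set $w=W/\sqrt{b_s}$, $\lambda'=\lambda/\sqrt{b_s}$, $D=\lambda'+w$ and
$$\psi(y)=\frac y{\lambda'+\sqrt{w^2+y^2}},\qquad\Psi(y)=\int_0^y\psi .$$
By (2), it suffices to show that
$$J:=\mathbb E[\Psi(\mu+\xi)-\Psi(\xi)]\ge\frac{c\mu^2}{D+\mu}-C\sigma\min\{1,(\sigma/w)^{2\alpha-1}\}.$$
Let $C_0\ge2$ be a large constant.

*Case 1: $w\le C_0\sigma$.* Jensen's inequality gives $\mathbb E\Psi(\mu+\xi)\ge\Psi(\mu)\ge\frac{\mu^2}{2(D+\mu)}$. Also, $\mathbb E\Psi(\xi)\le\mathbb E|\xi|\lesssim\sigma$. This proves the claim.

*Case 2: $w>C_0\sigma$.* Since $\mathbb E\xi=0$, integration of the tails gives
$$|\mathbb E\psi(\xi)|=\Big|\mathbb E\Big[\psi(\xi)-\frac\xi D\Big]\Big|\le\frac{\mathbb E[|\xi|\min\{1,\xi^2/w^2\}]}D\le\frac\theta D,\qquad\theta=C_\alpha\sigma^\alpha w^{1-\alpha}.$$
Formula (2) shows that $\psi'\ge1/(90D)$ on $[-2D,2D]$, by treating $\lambda'\ge w$ and $\lambda'<w$ separately. Moreover, $\psi$ is increasing and $\mathbb P(|\xi|\le w)\ge1/2$. Therefore
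$$J\ge\int_0^\mu\frac{\min\{y,D\}}{180D}\,dy-\frac{\mu\theta}D\ge\frac{\mu^2}{360(D+\mu)}-\frac{\mu\theta}D .$$
If $\mu\le D$, the AM-GM inequality bounds the last term by $\frac{\mu^2}{720(D+\mu)}+\frac{360\theta^2}w$. If $\mu>D$, that term is at most $\frac{\mu^2}{720(D+\mu)}$ once $C_0$ is large, because $\theta/D\le C_\alpha C_0^{-\alpha}$. Finally, $\theta^2/w=C_\alpha^2\sigma(\sigma/w)^{2\alpha-1}$. ∎

## 5 Conclusion, Limitations, and Future Work

**Conclusion.** Under symmetric noise, Adam with fixed parameters keeps the finite-variance rate for every positive tail index, while AdaGrad and SGD with momentum do not. Under skewed power-law noise, a longer second-moment memory gives Adam the heavy-tailed benchmark rate.

**Limitations.** With one sample per step, we require approximate symmetry or power-law tails. Some extra condition is necessary for these rates by the lower bound of Kim & Fan (2026). We do not determine AdaGrad's worst-case rate under the moment assumption alone. Our lower bounds are specific to the algorithms and schedules stated. The constants in Theorem 3.1 are not optimized and grow as $\beta_2\to1$.

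**Future work.** Natural next steps are high-probability bounds, decoupled weight decay, and a version of Lemma 3.5 that yields rates for matrix preconditioners.

## Appendix A. Upper Bound for Adam

### A.1 Proof of Theorem 3.1

For the analysis, append a step $T+1$ with $\eta_{T+1}=\eta_T$, $\zeta_{T+1}=0$ and $\delta_{T+1}=0$. By (1),
$$\|u_t\|_\infty\le R:=\frac1{(1-\sqrt{\beta_1})\sqrt{1-\beta_2}} .$$
Define
$$\Lambda_t=\ell+K+\kappa\|\mu_t\|_1,\qquad e_t=\eta_t\Lambda_t,\qquad\omega_k=Rk(1+\kappa R\eta_1)^k .$$
Choose $c$ so small that $cR\le1$ and $(1+cR)\max\{\beta_2^{1/2},\beta_2^{p/8}\}<1$. Then
$$\sum_{k\ge0}\big(\beta_2^{k/2}+\beta_2^{kp/8}\big)\omega_k\le C.\tag{6}$$
By Lemma A.1, the true gradients are deterministically bounded over the horizon, and $e_{T+1}\le2e_T$.

We write $\mathrm{Err}_t$ for any quantity bounded by $\sum_{s\le t}c_{t-s}(\mathbb Ee_s+\delta_s)$, where $(c_k)$ is a fixed nonnegative sequence with $\sum_kc_k\le C$. Since the learning rates are nonincreasing,
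$$\sum_{t\le T+1}\eta_t\mathrm{Err}_t\lesssim\mathcal E:=\sum_{t\le T}\eta_t(\mathbb Ee_t+\delta_t).$$
We measure progress by
$$\varphi_i(y)=\frac{y^2}{|y|+\sigma_i+\lambda},\qquad F_t=\sum_i\mathbb E\varphi_i(\mu_{t,i}).$$
Each $\varphi_i$ is $1$-Lipschitz.

Integrating Assumption 2.2 along a step gives
$$f(x_{t+1})\le f(x_t)-\eta_t\langle\mu_t,u_t\rangle+\tfrac12R^2\eta_te_t .$$
Sum over $t\le T+1$ and take expectations. Lemma A.2 and $\eta_{t+1}\ge\eta_t/2$ give $\sum_{t\le T}\eta_tG_t\lesssim\Delta+\mathcal E$, where $G_t\ge0$ is defined in (7). Lemma A.3 and $\eta_t\le\eta_{t-k}$ give
$$\sum_{t\le T}\eta_tG_t\ge\frac18\sum_{t\le T}\eta_tF_t-C\mathcal E .$$

Let $Y$ be the left side of the theorem, and let $\bar F=\sum_{t\le T}\eta_tF_t/\sum_{t\le T}\eta_t$. The last two bounds yield $\bar F\le C(X+\kappa\eta_1Y)$. Cauchy–Schwarz over times, coordinates and outcomes gives
$$Y^2\le\bar F\,(Y+S)\le C(X+\kappa\eta_1Y)(Y+S).$$
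Decrease $c$ so that $C\kappa\eta_1\le1/2$. Then $Y^2\le2C(X+\kappa\eta_1S)Y+2CSX$. Solving this quadratic inequality proves the theorem. ∎

### A.2 Helpful Lemmas

The first lemma bounds the drift of the true gradient.

**Lemma A.1.** *For $s\le t$, we have $\|\mu_t-\mu_s\|_1\le\sqrt\ell\,\|\mu_t-\mu_s\|_{1/L}\le\omega_{t-s}e_s$. Moreover, $\Lambda_{t+1}\le(1+\kappa R\eta_1)\Lambda_t$.*

*Proof.* Assumption 2.2 applies to each step and gives $\sqrt\ell\,\|\mu_{j+1}-\mu_j\|_{1/L}\le R\eta_j\Lambda_j$. This implies the second claim. Summing over $s\le j<t$ gives the first. ∎

We next define an event on which a coordinate makes progress. Let $\pi_k=M^{-p}\beta_2^{kp/4}$, with $M$ chosen so that $\sum_{k\ge0}\pi_k=1/8$. Put $\xi'_t=\xi(x_t,z_{t+1})$. For $0\le k<t$, let
$$E_{t,i}=\{\mu_{t,i}\xi_{t,i}\ge0,\ |\xi'_{t,i}|\le|\xi_{t,i}|\},\qquad O_{t,k,i}=\{|\xi_{t-k,i}|>M\beta_2^{-k/4}\sigma_i\}.$$
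The event $O_{t,k,i}$ records an outlier that may still affect the denominator $k$ steps later. Set $G_0=0$ and
$$G_t=\sum_i\mathbb E\Big[\varphi_i(\mu_{t,i});\ E_{t,i}\setminus\bigcup_{k<t}O_{t,k,i}\Big].\tag{7}$$

**Lemma A.2.** *For $1\le t\le T+1$, we have $\mathbb E\langle\mu_t,u_t\rangle\ge cG_{t-1}-\mathrm{Err}_t$.*

*Proof.* We argue in one coordinate and sum the errors over coordinates. Write
$$\mu_tu_t=\sum_s\frac{a_s\mu_sg_s}{D_t}+\sum_s\frac{a_s(\mu_t-\mu_s)g_s}{D_t}.$$
The second sum contributes $\mathrm{Err}_t$ by (1), (6) and Lemma A.1. Apply Lemma 3.5 to the first sum. Its remainder term also contributes $\mathrm{Err}_t$, because $|\zeta|_b\le\sum_s\beta_2^{(t-s)/2}|\zeta_s|$.

Note that $|I_s(W,\mu,\xi)|\le|\mu|$, so all expectations below exist. Also, $I_s$ is $2$-Lipschitz in each argument. The same is true of its average over the sign of $\xi$,
$$\bar I_s(W,\mu,\xi)=\tfrac12H_s(W,\xi+\mu)+\tfrac12H_s(W,\xi-\mu)-H_s(W,\xi)\ge0 .$$

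*Terms with $s<t$.* Form $\tilde W_s$ from $W_s$ by replacing $\xi(x_j,z_j)$ with $\xi(x_s,z_j)$ for all $j>s$. Conditionally on $\mathcal F_{s-1}$ and $z_{s+1},\dots,z_t$, the pair $(\tilde W_s,\mu_s)$ is fixed and $\xi_s$ is symmetric. Hence
$$\mathbb EI_s(\tilde W_s,\mu_s,\xi_s)=\mathbb E\bar I_s(\tilde W_s,\mu_s,\xi_s)\ge0 .$$
Since $z_j$ is independent of $(x_s,x_j)$, Assumption 2.3(b) gives
$$\sum_i\mathbb E|W_{s,i}-\tilde W_{s,i}|\le\sum_{j=s+1}^tK\,\mathbb E\|x_j-x_s\|_\infty\le KR\eta_s(t-s)^2 .$$
This error is multiplied by $2a_s/b_s\lesssim(\beta_1/\beta_2)^{t-s}$. The total is $\mathrm{Err}_t$ if $\beta_1<\beta_2$, and it is zero if $K=0$.

*The term $s=t$.* By conditional symmetry, $\mathbb EI_t(W_t,\mu_t,\xi_t)=\mathbb E\bar I_t(W_t,\mu_t,\xi_t)\ge0$. This finishes the case $t=1$. For $t\ge2$, let $\tau=t-1$ and
$$W'=\Big(\sum_{j\le\tau}b_j(\mu_\tau+\xi_j)^2\Big)^{1/2}.$$
Replace $(W_t,\mu_t,\xi_t)$ by $(W',\mu_\tau,\xi'_\tau)$. This changes $\bar I_t$ by at most
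$$2\sum_{j\le\tau}\sqrt{b_j}\,|\mu_\tau-\mu_j|+2|\mu_t-\mu_\tau|+2|\xi_t-\xi'_\tau| ,$$
which contributes $\mathrm{Err}_t$ by (6), Lemma A.1 and Assumption 2.3(b).

Suppose $\mu_\tau\ne0$, and put $r^2=W'^2+b_t(|\mu_\tau|+|\xi'_\tau|)^2$. On $E_{\tau,i}$,
$$W'^2\ge b_\tau(|\mu_\tau|+|\xi_\tau|)^2\ge\beta_2b_t(|\mu_\tau|+|\xi'_\tau|)^2>0,$$
so $r^2\le(1+1/\beta_2)W'^2$. If in addition no $O_{\tau,k,i}$ occurs, then
$$W'\le|\mu_\tau|+M\sigma\Big(\sum_{k\ge0}\beta_2^{k/2}\Big)^{1/2}\le|\mu_\tau|+C\sigma .$$
On this event, the curvature bound (2) yields
$$\frac{a_t}{b_t}\bar I_t(W',\mu_\tau,\xi'_\tau)\ge\frac{a_t\mu_\tau^2}2\cdot\frac{W'^2}{r^2(\lambda+r)}\ge c\,\varphi_i(\mu_\tau).$$
The left side is always nonnegative, which covers $\mu_\tau=0$ and the complementary event. Taking expectations and summing over coordinates proves the lemma. ∎

Outliers may be correlated with later gradients. The last lemma shows that they cannot hide most of the progress.

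**Lemma A.3.** *For $1\le t\le T$, we have $G_t\ge\frac14F_t-\sum_{k<t}\pi_kF_{t-k}-\mathrm{Err}_t$.*

*Proof.* Given $\mathcal F_{t-1}$, the variables $\xi_{t,i}$ and $\xi'_{t,i}$ are i.i.d. and symmetric. Thus $\mathbb P(E_{t,i}\mid\mathcal F_{t-1})\ge1/4$.

Fix $k$ and let $s=t-k$. Markov's inequality gives $\mathbb P(O_{t,k,i}\mid\mathcal F_{s-1})\le\pi_k$. Since $\varphi_i$ is $1$-Lipschitz and $\mu_s$ is $\mathcal F_{s-1}$-measurable,
$$\sum_i\mathbb E[\varphi_i(\mu_{t,i});O_{t,k,i}]\le\pi_kF_s+\mathbb E\sum_i|\mu_{t,i}-\mu_{s,i}|\mathbf 1_{O_{t,k,i}} .$$
By Cauchy–Schwarz and Lemma A.1, the last sum is at most
$$\omega_ke_s\Big(\sum_i\frac{L_i}\ell\mathbf 1_{O_{t,k,i}}\Big)^{1/2}.$$
Condition on $\mathcal F_{s-1}$ and apply Jensen's inequality. The mean of this expression is then at most $\omega_k\sqrt{\pi_k}\,\mathbb Ee_s$. By (6), these errors sum to $\mathrm{Err}_t$. A union bound in (7) completes the proof. ∎

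## Appendix B. Algorithm-Dependent Lower Bounds

### B.1 Proof of Theorem 3.6

Let $x_1=0$. For $\epsilon\in(0,1]$, the *linear run* is the run of the method on the inputs $g_t=\xi_t-\epsilon$. By Lemma B.1, the bound $Y_T\ge\epsilon/2$ holds on a suitable objective whenever the linear run satisfies
$$\mathbb E\max_{t\le T}|x_t|\le\frac1{4\epsilon}.\tag{8}$$
We use three standard facts about the stable law. It has a bounded density, it satisfies Assumption 4.1, and $\mathbb E|\xi_1+\dots+\xi_m|=m^{1/\alpha}\mathbb E|\xi_1|$.

**SGD with momentum.** Let $\epsilon=T^{-\frac{\alpha-1}{3\alpha-2}}$ and $m=\lfloor\epsilon^2T\rfloor$. Then $T^{1/\alpha}\le\epsilon T$ and $m^{1/\alpha-1}\ge\epsilon$. In the linear run,
$$x_{t+1}=\eta\sum_{s\le t}(1-\beta_1)\beta_1^{t-s}\sum_{j\le s}(\epsilon-\xi_j).$$
Lévy's maximal inequality gives $\mathbb E\max_t|x_t|\lesssim\eta(\epsilon T+T^{1/\alpha})\lesssim\eta\epsilon T$. Hence (8) holds if $\eta\le c_1/m$ for a small constant $c_1$.

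If $\eta>c_1/m$, take $f(x)=x^2/2$ instead. For $t\ge2$, the update rule gives
$$\xi_t=-x_t+\frac{(x_t-x_{t+1})-\beta_1(x_{t-1}-x_t)}{(1-\beta_1)\eta}.$$
Sum over $j<t\le j+m$. The fraction telescopes to four terms. Take absolute values and expectations, and sum over $1\le j\le T-m-1$:
$$(T-m-1)\,m^{1/\alpha}\,\mathbb E|\xi_1|\le\Big(m+\frac4{(1-\beta_1)\eta}\Big)TY_T\lesssim mTY_T .$$
Since $m=o(T)$, we obtain $Y_T\gtrsim m^{1/\alpha-1}\ge\epsilon$.

**AdaGrad.** In the linear run, write the step as $-\gamma\psi_t(g_t)$, where
$$\psi_t(y)=\frac y{\lambda+(\sum_{s<t}g_s^2+y^2)^{1/2}} .$$
This function is odd, bounded by $1$, and $1/Z_t$-Lipschitz, where $Z_t=\max_{s<t}|g_s|$ and $Z_1=0$. By symmetry, the conditional mean of $\psi_t(g_t)$ has absolute value at most $\min\{1,\epsilon/Z_t\}$. By (5),
$$\mathbb E\min\{1,\epsilon/Z_t\}\le\mathbb P(Z_t<\sigma)+\frac\epsilon\sigma\mathbb E\min\{1,\sigma/Z_t\}\lesssim e^{-c(t-1)}+\epsilon t^{-1/\alpha}.$$
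The $g_t$ are i.i.d., so exchangeability gives $\mathbb E\psi_t(g_t)^2\le1/t$. Applying Doob's inequality to the martingale part,
$$\mathbb E\max_t|x_t|\lesssim\gamma\big(\sqrt{\ln T}+\epsilon T^{1-1/\alpha}\big).$$
Thus (8) holds for $\epsilon=cT^{-\frac{\alpha-1}{2\alpha}}$, with $c$ small and $T$ large.

**Adam.** Let $u_t^\circ$ be the direction computed from the inputs $\xi_t$ alone. Comparing numerators and denominators gives $|u_t-u_t^\circ|\le(1+R)\epsilon/|\xi|_b$. For $t\ge2$, we have $|\xi|_b\ge c\max\{|\xi_{t-1}|,|\xi_t|\}$. The density is bounded, so $\mathbb E|u_t-u_t^\circ|\lesssim\epsilon$. For $t=1$, the difference is at most $2R$.

Collect the contributions of each $\xi_s$ to $u_s^\circ,\dots,u_T^\circ$. By (1), uniformly in $\tau\le T$,
$$\sum_{t\le\tau}u_t^\circ=\sum_{s\le\tau}\chi_s\operatorname{sign}(\xi_s)+O(1),$$
where $\chi_s\in[0,R]$ depends only on $|\xi_1|,\dots,|\xi_T|$. Given these magnitudes, the signs are independent and uniform. Doob's inequality gives $\mathbb E\max_t|x_t|\lesssim\gamma(1+\epsilon\sqrt T)$. Thus (8) holds for $\epsilon=cT^{-1/4}$, with $c$ small and $T$ large. ∎

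### B.2 Helpful Lemma

Objectives with a long constant slope are a standard device in such lower bounds; see, for example, Yu et al. (2026).

**Lemma B.1.** *If the linear run satisfies (8), then some $1$-smooth convex $f$ with $\Delta\le1$ has $Y_T\ge\epsilon/2$.*

*Proof.* Define $f$ by
$$f'(x)=\min\Big\{0,\,-\epsilon+\Big(x-\frac1{2\epsilon}\Big)_+\Big\}.$$
It is convex and $1$-smooth, and $\Delta=(1+\epsilon^2)/2\le1$. By Markov's inequality, the linear run stays in $(-\infty,1/(2\epsilon)]$ up to time $T$ with probability at least $1/2$. On that event it coincides with the run on $f$ driven by the same noise, and $|f'(x_t)|=\epsilon$ for all $t\le T$. ∎
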